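# A single transition in the quantum geometry of point defects. Interstitial oxygen in silicon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of interstitial oxygen in silicon at 10 K have shown that the maximum of the impurity density leaves the bond center when the impurity mass is raised. We establish the phase diagram of this effect for every Mexican-hat potential that is a convex polynomial in $r^2$. At each temperature there is exactly one critical mass. It decreases strictly with temperature, and the maximum leaves the center with exponent $1/2$. The absence of reentrance is also proved for the joint density of any number of anharmonic nuclei joined by springs of any strength. For an impurity in a harmonic crystal, the transition keeps its form when retardation is weak, uniformly in the crystal size and without a phonon gap. The adiabatic potential then has a first-order error, which an explicit term removes. With a slow host mode the transition can be discontinuous.

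## I. INTRODUCTION

When a nucleus at a defect moves in a soft anharmonic potential, its most probable position need not be a potential minimum. The geometry of the defect then depends on mass and temperature, and one would like to know how.

Interstitial oxygen in silicon is the standard example. Its far-infrared spectrum [1] is described by a Mexican-hat potential in the plane normal to the Si–Si axis. The barrier at the bond center (BC) is about 1 meV, and the minimum lies 0.22 Å away [2]. The density is nevertheless largest at BC [3]. Ramírez, Herrero, Artacho and Ynduráin [4] confirmed this in many-nuclei path-integral simulations at 10 K and drew two further conclusions:

1. The maximum moves off center in a sharp transition, near an impurity mass of 50 amu.
2. The relaxed, or adiabatic, potential (AP) is the best of four one-particle reductions.

The first conclusion rests on one potential at one temperature. For a single particle in its ground state the transition is elementary, since the curvature of the density at the center changes sign when the energy crosses the barrier top. At $T>0$, excited states contribute curvatures of both signs, and this argument fails. Thermal densities in double wells have been computed variationally [5], and a change from one peak to two on heating has been seen numerically [6]. There are rigorous concavity and comparison results for wave functions [7–9]. We know of no proof that the thermal transition occurs only once, even for one particle.

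On the second conclusion, corrections to adiabatic decoupling are well understood when the fast system has a gap [10]. A crystal, however, has acoustic modes below any impurity frequency. The limits of decoupling for interstitials are still being examined numerically [11].

This paper treats both questions analytically. Section II gives the correlation inequalities and the models. Section III A determines the geometry. Its main new step is to insert a sign condition on fourth cumulants into the Bloch equation, which gives a closed differential inequality for the curvature of the density. Section III B carries the result over to a crystal and improves on the AP. Section IV summarizes the results and their limits.

## II. METHOD

### A. Path integrals

We set $\hbar=k_B=1$ and $\beta=1/T$. The Trotter formula replaces each nucleus by a chain of classical beads. In our models these are planar vectors $z_a=r_a(\cos\theta_a,\sin\theta_a)$. With $s_a=r_a^2$ and $\theta_{ab}=\theta_a-\theta_b$, their weight is

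$$
\exp\Big\{-\sum_aU_a(s_a)+\sum_{a<b}\big[J_{ab}r_ar_b\cos\theta_{ab}+J'_{ab}s_as_b+J''_{ab}s_as_b\cos2\theta_{ab}\big]\Big\},\tag{1}
$$

where $J,J',J''\ge0$. The weight decays at least as a Gaussian. The end beads are held fixed and the interior beads are integrated. We write $L$ for the logarithm of the integral, and call the end beads *aligned* if all have $\theta=0$.

Two published inequalities are used.

* **Ginibre** [12]. For angles with weight $\exp\sum_Ac_A\cos(n_A\cdot\theta)$, where $c_A\ge0$ and the $n_A$ are integer vectors, the functions $\cos(n\cdot\theta)$ have nonnegative means and covariances.
* **FKG** [13]. If a positive density $P$ on a product of intervals has $\partial_a\partial_b\ln P\ge0$ for $a\ne b$, nondecreasing functions have nonnegative covariance.

The next two lemmas follow Brydges, Fröhlich and Spencer [14]. We include proofs to have them in the form needed.

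**Lemma 1.** *For aligned end beads, the mean of a nondecreasing function of the interior radii is nondecreasing in each end radius.*

*Proof.* Let $P$ be the weight integrated over the interior angles. The coefficients $c_A$ in (1) are monomials in the radii with nonnegative prefactors. For $a\ne b$, radial derivatives therefore satisfy

$$
\partial_a\partial_b\ln P=\sum_A\partial_a\partial_bc_A\,\langle\cos n_A\!\cdot\theta\rangle+\sum_{A,B}\partial_ac_A\,\partial_bc_B\,{\rm Cov}(\cos n_A\!\cdot\theta,\cos n_B\!\cdot\theta)\ge0 .
$$

Thus FKG applies to the interior radii. For an end bead $a$, the derivative of the mean is the covariance with $\partial_a\ln P$, which is a nondecreasing function. ∎

**Lemma 2.** *Let $J'=J''=0$. Let $U_a$ be linear for end beads, and a convex polynomial of degree at least two for interior beads.*

*(a) On aligned configurations, the transverse Hessian $H_{ab}=\partial^2L/\partial z_a^{(2)}\partial z_b^{(2)}$ is nonincreasing in each end radius, and $H_{ab}\ge0$ for $a\ne b$.*

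*(b) Every fourth derivative of $L$ at the origin is $\le0$.*

Part (b) is the two-component Lebowitz inequality [15].

*Proof.* We have $H_{ab}=J_{ab}-2U_a'\delta_{ab}+\sum_{ij}J_{ai}J_{bj}T_{ij}$, where $T_{ij}=\langle z_i^{(2)}z_j^{(2)}\rangle$ and $i,j$ are interior. For a function $G$ of the interior $s_i$, define

$$I_iG(s)=\int_0^\infty G(s+2te_i)\,dt .$$

Then $\partial I_iG/\partial z_i^{(2)}=-z_i^{(2)}G$. Let $[\,\cdot\,]$ denote integration against the exponential of the $J$ terms. The end beads have no second component, so integration by parts gives

$$[z_i^{(2)}z_j^{(2)}G]=\delta_{ij}[I_iG]+\sum_kJ_{ik}[z_k^{(2)}z_j^{(2)}I_iG].$$

Iterate, starting from $G=e^{-\sum U_i}$. The remainder tends to zero, because $G\le{\rm const}\times e^{-\Gamma\sum s_i}$ for every $\Gamma$, and each $I_i$ multiplies this bound by $1/2\Gamma$. Hence $T_{ij}$ is a superposition of the averages

$$\Big\langle\exp\Big\{-\sum_k\big[U_k(s_k+2t_k)-U_k(s_k)\big]\Big\}\Big\rangle,\qquad t_k\ge0,$$

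with nonnegative weights that do not depend on the end beads. By convexity, the averaged function is nonincreasing in each $s_k$. Lemma 1 gives (a).

The derivative $\partial H_{ab}/\partial r_c$ is nonpositive for nonnegative radii and vanishes at the origin by parity. Thus $\Gamma_{ab,cd}=\partial^2H_{ab}/\partial r_c\partial r_d|_0\le0$. By $O(2)$ invariance, the fourth derivative with Cartesian indices $i,j,k,l$ is

$$\Gamma_{ab,cd}\,\delta_{ij}\delta_{kl}+\Gamma_{ac,bd}\,\delta_{ik}\delta_{jl}+\Gamma_{ad,bc}\,\delta_{il}\delta_{jk},$$

which proves (b). ∎

### B. Potential

Let $x\in\mathbb R^2$ be the displacement from the Si–Si axis, and let $s=r^2=|x|^2$. A *hat* is a potential $v(s)$ that is a polynomial of degree at least two, convex on $s\ge0$, with $v'(0)<0$. The quartic potential $-ar^2+br^4$ is the simplest case. We couple the impurity to other nuclei in two ways.

**Anharmonic cluster.** There are $n$ nuclei with planar displacements $x_i$ and potential

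$$V=\sum_iv_i(|x_i|^2)+\tfrac12\sum_{i<j}k_{ij}|x_i-x_j|^2,\qquad k_{ij}\ge0.\tag{2}$$

Each $v_i$ is a polynomial, convex on $s\ge0$ and tending to $+\infty$. The masses have arbitrary fixed ratios and a common factor $m$. Rescaling the $x_i$ makes all masses equal to $m$. The potential is then still a sum of convex on-site terms and of terms $-\tilde k_{ij}x_i\cdot x_j$ with $\tilde k_{ij}\ge0$. The case $n=1$ is the one-particle problem.

**Impurity in a crystal.** An impurity of mass $m$ is coupled to any finite number of mass-weighted host modes:

$$V=v(|x|^2)+\tfrac12\sum_k\omega_k^2\,|Q_k-g_kf_{l(k)}(x)|^2,\tag{3}$$

$$f_0=|x|^2,\qquad f_1=x,\qquad f_2=(x_1^2-x_2^2,\;2x_1x_2).$$

For $l=1,2$, the coordinate $Q_k$ is a degenerate pair. These are the axially symmetric couplings that are linear in the host displacements and at most quadratic in $x$. The contraction of the Si–Si distance as the oxygen leaves the axis is a *breathing* coupling, $l=0$. Relaxing the host shows that the AP is exactly $v$.

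Let $\xi$ be a standard planar Brownian bridge on $[0,\beta]$. Put $\mu=m^{-1/2}$ and $X(\tau)=x+\mu\xi(\tau)$. After the Gaussian integration over the host [16], the impurity density $\rho(x)$ is proportional to

$$R(x)=\mathbb E\,e^{-S_0-S_1},\qquad S_0=\int_0^\beta v(|X|^2)\,d\tau,\tag{4}$$

$$S_1=\frac14\sum_l\iint D_l(|\tau-\tau'|)\,\big|f_l(X(\tau))-f_l(X(\tau'))\big|^2d\tau\,d\tau',$$

$$D_l(u)=\sum_{l(k)=l}g_k^2\omega_k^3\,\frac{\cosh\omega_k(\beta/2-u)}{2\sinh(\beta\omega_k/2)}\ge0 .$$

For the cluster, the joint density is proportional to $R(x)=\mathbb E\exp\{-\int V(x+\mu\xi)\,d\tau\}$, with one bridge per nucleus. Off-diagonal elements are obtained by adding the bridges to a straight path and multiplying by the free kernel.

Replacing the time integrals by sums over interior beads gives weights of the form (1), with $J'=J''=0$ for the cluster. The discrete actions are uniformly bounded below, and their derivatives are bounded by polynomials in $\sup|\xi|$. By dominated convergence, the weights and all their derivatives converge. The conclusions of the lemmas therefore hold in the continuum. A harmonic $v_i$ is included by adding a small multiple of $s^2$ and then removing it.

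Three consequences will be used.

* $R\to0$ at infinity, uniformly for bounded $\mu$.
* For the cluster, $R$ is analytic in $x$, since ${\rm Re}\,V$ stays bounded below under bounded imaginary shifts.
* If each on-site potential $v$ is replaced by $\tilde v$, with $v-\tilde v$ nondecreasing, then on aligned configurations

$$\tilde R/R=\big\langle e^{\sum\int(v-\tilde v)\,d\tau}\big\rangle\quad\text{is nondecreasing in the radii.}\tag{5}$$

The last statement is Lemma 1.

## III. RESULTS AND DISCUSSION

### A. Geometry

We call the cluster *centered* if its joint density has a global maximum at $x=0$.

**Theorem 1.** *If the cluster (2) is centered at $(m,T)$, it is centered at every $(m',T')$ with $0<m'\le m$ and $0<T'\le T$. Whenever it is centered, the maximum is unique.*

There is thus no reentrance, whatever the number of nuclei and the strength of the springs.

*Proof.* Let $L(x,y)=\ln\langle x|e^{-\beta\hat H}|y\rangle$. By rotation invariance and symmetry in $x,y$,

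$$L=L_0-\tfrac12(x\cdot px+y\cdot py)+x\cdot qy+\text{terms of order four},$$

where $p$ and $q$ are symmetric $n\times n$ matrices. Hence $\ln R={\rm const}+x\cdot Cx+\dots$, with $C=q-p$. Let $\chi$ be the largest eigenvalue of $C$. By Lemma 2(a), the off-diagonal entries of $C$ are nonnegative, so $\chi$ has a nonnegative eigenvector.

*Step 1: the cluster is centered if and only if $\chi\le0$.* If $\chi>0$, the origin is not a local maximum. Suppose $\chi\le0$. Expanding the exponential in (1) shows that $R$ has nonnegative Fourier coefficients in the angles of the $x_i$. At fixed radii it is therefore largest on aligned configurations.

For a nonzero vector $u$ with $u_i\ge0$, restrict $\ln R$ to $x_i=u_iz$, $z\in\mathbb R^2$. The result is a function of $t=|z|^2$, and its $t$ derivative is half its transverse second derivative in $z$. By Lemma 2(a) it is concave in $t$. Its initial slope is $u\cdot Cu\le0$, so it is largest at $t=0$. A second maximum would make it constant on an interval, and then everywhere by analyticity. This contradicts $R\to0$.

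*Step 2: temperature.* The Bloch equation reads

$$2m\,\partial_\beta L=\nabla_y^2L+|\nabla_yL|^2-2mV(y).\tag{6}$$

Apply $\partial_{x_i}\partial_{x_j}$, and separately $\partial_{x_i}\partial_{y_j}$, at the origin, taking the derivatives along the first Cartesian axis. The potential drops out of both equations:

$$-2m\,\partial_\beta p=2q^2+A,\qquad 2m\,\partial_\beta q=-2qp+B .$$

Here $A_{ij}=\partial_{x_i}\partial_{x_j}\nabla_y^2L|_0$ and $B_{ij}=\partial_{x_i}\partial_{y_j}\nabla_y^2L|_0$. Adding the equations and using Lemma 2(b), we get

$$m\,\partial_\beta C=qC+\tfrac12(A+B),\qquad A_{ij}\le0,\quad B_{ij}\le0.\tag{7}$$

The function $\chi(\beta)$ is locally Lipschitz. Where it is differentiable, $\partial_\beta\chi=u\cdot(\partial_\beta C)u$ for a nonnegative unit eigenvector $u$. Therefore

$$m\,\partial_\beta\chi\le(u\cdot qu)\,\chi .$$

By Gronwall's inequality, once $\chi\le0$ it remains so at all larger $\beta$.

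*Step 3: mass.* Brownian scaling gives

$$R(x;\lambda^2m,\lambda\beta,V)=R(\sqrt\lambda\,x;m,\beta,V_\lambda),\qquad V_\lambda(x)=\lambda V(x/\sqrt\lambda).$$

The bilinear terms are unchanged, and the slope $v_i'(s)$ of each on-site term becomes $v_i'(s/\lambda)$. For $\lambda\ge1$ this is no larger, by convexity. Equation (5) then implies

$$\chi(\lambda^2m,\lambda\beta)\ge\lambda\,\chi(m,\beta),\qquad\lambda\ge1.\tag{8}$$

If the cluster is centered at $(m,\beta)$, it is therefore centered at $(m/\lambda^2,\beta/\lambda)$. By Step 2, it is centered at $(m/\lambda^2,\beta')$ for every $\beta'\ge\beta$. ∎

For one particle the inequalities can be made strict, which gives the whole phase diagram. Let $E_0(m)$ be the ground-state energy in a hat. It decreases continuously and strictly from $\infty$ to $\min v$, so there is a single mass $m_0$ with $E_0(m_0)=v(0)$.

**Theorem 2.** *Consider one particle in any hat.*

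*(a) At every mass and temperature, $\ln\rho$ is a strictly concave function of $r^2$.*

*(b) For each $T>0$ there is a mass $m_c(T)\in(0,\infty)$ such that the maximum of $\rho$ is at BC for $m\le m_c$, and on a single circle of radius $r_*>0$ for $m>m_c$. As $m\downarrow m_c$, the ratio $r_*/(m-m_c)^{1/2}$ has a finite positive limit.*

*(c) The function $m_c(T)$ is smooth, tends to $m_0$ as $T\to0$ and to zero as $T\to\infty$, and satisfies*

$$-2\le\frac{d\ln m_c}{d\ln T}<0 .$$

*Proof.* We first show that $B<0$. Write $L(0,y)=\ell(s)$ and $\nabla_xL(0,y)=yF(s)$, with $s=|y|^2$. Both functions are smooth in $s\ge0$. Since $F$ and $2\ell'$ are entries of the transverse Hessian, Lemma 2(a) gives

$$F\ge0,\qquad Y\equiv-F'\ge0,\qquad\ell''\le0 .$$

Also $B=-8Y(0)$. One $x$ derivative of (6) at $x=0$ yields

$$2m\,\partial_\beta F=4sF''+8F'+4\ell'(F+2sF').$$

A further derivative in $s$ gives

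$$2m\,\partial_\beta Y=4sY''+12Y'+8s\ell'Y'+(12\ell'+8s\ell'')Y-4\ell''F.\tag{9}$$

The first two terms on the right form the Laplacian of $Y(|z|^2)$ for $z\in\mathbb R^6$, and the last term is nonnegative. So $Y$ is a nonnegative supersolution of a uniformly parabolic equation with locally bounded coefficients.

Suppose $Y(0)=0$ at some $\beta_0$. The strong maximum principle [17] forces $Y\equiv0$ for all $\beta\le\beta_0$, and (9) then gives $\ell''F=0$. In this case $F\equiv q=m/\beta+O(\beta)$, which is positive for small $\beta$. Hence $\ell$ is linear in $s$ for small $\beta$. Equation (6) at $x=0$ would make $v$ linear, a contradiction. Thus $Y(0)>0$ and $B<0$.

Now write $\Lambda(s)=\ln R$, so that $C=\Lambda'(0)$. The fourth derivative of $L(x,x)$ along an axis at the origin is a sum of nonpositive terms. One of them is $\partial_x\partial_y^3L=-6Y(0)<0$. Therefore $\Lambda''(0)<0$. The function $\Lambda$ is concave by Step 1 and is analytic, so it is strictly concave. This proves (a).

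At a zero of $C$, Eq. (7) and the derivative of (8) at $\lambda=1$ give

$$\partial_\beta C<0,\qquad 2m\,\partial_mC\ge-\beta\,\partial_\beta C>0.\tag{10}$$

So $C$ has at most one zero in $m$. To see that a zero exists, note first that $C\to-\beta v'(0)>0$ as $m\to\infty$. Next, as $\beta\to\infty$ the density converges, with its derivatives, to that of the ground state. The Schrödinger equation at the origin then gives

$$C\to m\,[v(0)-E_0(m)].\tag{11}$$

Thus $C<0$ for $m<m_0$ and large $\beta$. By (8), at any given $\beta$ we have $C<0$ for some smaller mass. The zero $m_c$ therefore exists. The implicit function theorem applied to $\Lambda'(r_*^2)=0$ gives

$$r_*^2=\frac{\partial_mC}{|\Lambda''(0)|}\,(m-m_c)+O\big((m-m_c)^2\big),$$

which proves (b).

Smoothness and the slope bounds in (c) follow from (10), and the limit $T\to0$ follows from (11). Finally, at fixed mass $C/\beta\to-v'(0)>0$ as $\beta\to0$, so $m_c\to0$. ∎

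A critical mass measured at finite temperature in a hat is therefore always below the zero-point value $m_0$. Moreover, the transition does not require a fictitious heavy isotope. Every particle with $m<m_0$ undergoes it on heating, at exactly one temperature $T_c$, with $r_*\propto(T-T_c)^{1/2}$ at onset.

As an application, take $^{16}$O in the quartic hat $v=-as+bs^2$, with barrier $W=1$ meV and minimum at 0.22 Å. Then $a=41.3$ meV Å$^{-2}$, $b=427$ meV Å$^{-4}$ and $\hbar^2/m=0.261$ meV Å$^2$. The inequality $s^2\ge2\sigma s-\sigma^2$, with $\sigma=0.07$ Å$^2$, gives

$$E_0\ge\sqrt{2(2b\sigma-a)/m}-b\sigma^2\approx1.0\ {\rm meV}>v(0).$$

So $m<m_0$ and $T_c>0$. For an upper bound, differentiate $R$ twice at $x=0$:

$$4C=\Big\langle\Big|\int\nabla V\,d\tau\Big|^2\Big\rangle-\Big\langle\int\nabla^2V\,d\tau\Big\rangle\ge4a\beta-16b\int\langle|X|^2\rangle\,d\tau .$$

By FKG, removing the quartic term can only increase the last integral. For $\vartheta=\beta\sqrt{2a/m}<\pi$, its Gaussian value is

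$$\frac{2\beta^2}{m}\sum_{j\ge1}\frac1{j^2\pi^2-\vartheta^2}=\frac{1-\vartheta\cot\vartheta}{2a}.$$

The maximum is thus off center whenever $\vartheta<\pi$ and $1-\vartheta\cot\vartheta<2\beta W$. At 47 K, $\vartheta=1.147$ and the two sides are 0.483 and 0.494. In this potential, ordinary oxygen changes geometry exactly once, at a temperature $0<T_c<47$ K.

### B. Decoupling from the host

We turn to the crystal (3), with $v$ a hat. Let $h(u)=u(\beta-u)/\beta$. The retardation of the host is measured by

$$\alpha_l=\int_0^\beta D_lh\,du=\sum_{l(k)=l}g_k^2\omega_k\Big[\coth\frac{\beta\omega_k}2-\frac2{\beta\omega_k}\Big],$$

$$\epsilon=\sum_l\alpha_l\le\sum_kg_k^2\omega_k,\qquad\delta=\sum_l\int_0^\beta D_lh^2\,du\le2\sum_kg_k^2 .$$

For the last bound, write the kernel of each mode as $\frac12g_k^2\omega_k^3\sum_{j\in\mathbb Z}e^{-\omega_k|u+j\beta|}$ and use $h(u)\le|u+j\beta|$. We also have $\delta\le\beta\epsilon/4$. For strain coupling to acoustic waves, $g_k^2\propto\omega_k^{-2}/{\rm volume}$, so both sums stay finite in an infinite three-dimensional crystal.

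**Theorem 3.** *Fix $v$, $T>0$ and a positive mass $m_1<m_c(T)$, where $m_c$ is the critical mass of the AP. There is an $\epsilon_0>0$ such that the following holds for every host with $\epsilon<\epsilon_0$, in the range $m\ge m_1$.*

*(a) There is exactly one critical mass $m_c^{\rm full}$. For $m\le m_c^{\rm full}$, the impurity density has its only global maximum at BC. For larger $m$, BC is a strict local minimum. Just above $m_c^{\rm full}$ the maximum lies on one circle, whose radius grows with exponent $1/2$.*

*(b) The one-particle potential*

$$\tilde v(r^2)=v(r^2)+\frac{\alpha_0+2\alpha_2}{m}\,r^2\tag{12}$$

*reproduces the critical mass, and $\rho(r)/\rho(0)$ on bounded sets, with errors $O(\epsilon^2+\delta)$.*

*(c) For a constant $\kappa>0$ that depends only on $v$ and $T$,*

$$m_c^{\rm full}=m_c+\kappa\,(\alpha_0+2\alpha_2)+O(\epsilon^2+\delta).$$

*Neither $\epsilon_0$ nor the error constants depend on the number of modes or on their frequencies.*

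*Proof.* We work on the compact range $0\le\mu\le m_1^{-1/2}$, with $x$ in a bounded disc. Every estimate below also holds after any fixed number of derivatives in $x$ and $\mu$. Define

$$S_2=\mu^2\int_0^\beta\big[(\alpha_0+2\alpha_2)|X|^2+\tfrac12\alpha_1\big]d\tau,\qquad\tilde R=\mathbb E\,e^{-S_0-S_2},\qquad R_{\rm AP}=\mathbb E\,e^{-S_0}.$$

Up to a factor independent of $x$, $\tilde R$ is the weight for the potential (12).

*Step 1: expansion.* Let $\eta=\xi(\tau')-\xi(\tau)$. Each component of $\eta$ has variance $h=h(|\tau-\tau'|)$. With $Z=X(\tau)+X(\tau')$, the squared differences in $S_1$ for $l=0,1,2$ are

$$\mu^2(Z\cdot\eta)^2,\qquad\mu^2|\eta|^2,\qquad\mu^2|Z|^2|\eta|^2 .$$

By the Hölder and Minkowski inequalities, $S_1$, $S_2$ and their derivatives are $O(\epsilon)$ in every $L^p$ norm with $p<\infty$. Both actions are nonnegative. On $t\ge0$, the function $e^{-t}-1+t$ is bounded by $t^2/2$, its first derivative by $t$, and its higher derivatives by 1 in modulus. The chain rule gives

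$$R-R_{\rm AP}=O(\epsilon),\qquad\tilde R-R_{\rm AP}=O(\epsilon),\tag{13}$$

$$R-\tilde R=-\mathbb E\big[e^{-S_0}(S_1-S_2)\big]+O(\epsilon^2).$$

*Step 2: cancellation at first order.* Two Gaussian integrations by parts give

$$\mathbb E[\Phi\,\eta_i\eta_j]=\delta_{ij}\,h\,\mathbb E\Phi+\mathbb E[\mathcal D_i\mathcal D_j\Phi].$$

Here $\mathcal D_i$ differentiates the functional $\Phi$ along the path $t\mapsto{\rm Cov}(\xi_i(t),\eta_i)\,e_i$. The bridge covariance $\min(t,\tau)-t\tau/\beta$ is 1-Lipschitz in $\tau$ on the circle of length $\beta$. This path is therefore bounded by $\min(u,\beta-u)\le2h$, where $u=|\tau-\tau'|$.

For $\Phi=e^{-S_0}$ or $\Phi=e^{-S_0}Z_kZ_l$, the last expectation is consequently $O(h^2)$. In addition,

$$|Z|^2=2|X(\tau)|^2+2|X(\tau')|^2-\mu^2|\eta|^2,$$

and the last term contributes a further $O(h^2)$. On integration against $D_l/4$, the terms linear in $h$ add up to exactly $\mathbb E[e^{-S_0}S_2]$. Thus

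$$R-\tilde R=O(\epsilon^2+\delta).\tag{14}$$

*Step 3: geometry.* Since $R\le R_{\rm AP}$ everywhere and $R(0)$ is bounded below by (13), all global maxima lie in one fixed disc. The same holds for $\tilde R$.

By Theorem 2, $C_{\rm AP}(\mu)$ is positive at $\mu=0$ and has a single zero $\mu_c$, which is simple. Choose $s_1>0$ and a closed interval $I$ around $\mu_c$ such that $\Lambda''_{\rm AP}<0$ on $[0,s_1]\times I$ and $\Lambda'_{\rm AP}(s_1)<0$ on $I$. By concavity, $\Lambda'_{\rm AP}$ is negative and bounded away from zero in two regions: for $s\ge s_1$ when $\mu\in I$, and for all $s$ when $\mu$ lies above $I$.

For small $\epsilon$, Eq. (13) preserves the single simple zero and all these strict inequalities on the disc. This proves (a), and the same statement for $\tilde R$. Since the zero is simple, (14) gives (b).

*Step 4: sign of the shift.* Let $\partial_a$ denote the derivative with respect to an added potential $-as$. First-order expansion of (12) gives the formula in (c), with $\kappa=\partial_aC/(m_c\,\partial_mC)$ evaluated for the AP. By (10), it remains to show that $\partial_aC>0$.

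The function $\partial_aL(x,y)=\langle\int|X|^2d\tau\rangle$ is nondecreasing in aligned end radii, by Lemma 1. Hence $\partial_aq\ge0$, and $N(s)=\partial_a\ell(s)$ has $N'\ge0$. Since $\partial_aC=\partial_aq+2N'(0)$, it is enough to exclude $N'(0)=0$. Differentiating (6) at $x=0$ in $a$, and then in $s$ at $s=0$, gives

$$2m\,\partial_\beta N'(0)=8N''(0)+8\ell'(0)N'(0)+2m .$$

A zero of $N'(0)$ would be a minimum of $N'$ in both $\beta$ and $s$. The left side would then vanish while $N''(0)\ge0$, which is impossible. ∎

At $T=0$ the added term in (12) is the Born–Huang diagonal correction [10]. Theorem 3 controls its thermal form without a gap.

To compare the decoupling schemes, multiply the host masses by $M\to0$ at fixed force constants. Then $\omega_k\propto M^{-1/2}$ and $g_k\propto M^{1/2}$, so $\epsilon=O(M^{1/2})$ and $\delta=O(M)$. If a breathing mode is coupled, the AP underestimates the critical mass by an amount of exact order $M^{1/2}$, whereas (12) is accurate to $O(M)$. Freezing the lattice adds to $v$ a term that does not vanish with $M$ at all.

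For strong retardation, monotonicity in the potential survives, but continuity of the transition can fail.

**Theorem 4.** *(a) For any host (3), when $v$ is replaced by $v-as$, the largest radius at which $\rho$ is maximal is nondecreasing in $a$.*

*(b) If $\beta v'(0)^2>\frac52v''(0)$, there is a host with one breathing mode for which the maximum jumps from BC to a finite radius as $m$ increases. For a quartic hat, the condition is $T<0.8\,W$.*

*Proof.* Part (a) follows from (5): if $\rho(r)\ge\rho(r')$ for all $r'<r$, this remains true when $a$ is raised.

For (b), put $\gamma=g^2/m$. At fixed $\gamma$ and $\omega$, the weight $R$ is smooth in $\mu$ down to $\mu=0$, where $S_1$ is quadratic in $\xi$. Integrating over the Fourier coefficients of the bridge at $\mu=0$ gives

$$\Lambda(s)=-\beta v(s)-\sum_{j\ge1}\ln(1+4\gamma w_js),\qquad w_j=\frac{\omega^2}{\omega^2+(2\pi j/\beta)^2}.$$

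The slope $\Lambda'(0)$ vanishes at $\gamma_0=\beta|v'(0)|/(4\sum w_j)$. At that point

$$\Lambda''(0)=\beta^2v'(0)^2\,\frac{\sum w_j^2}{(\sum w_j)^2}-\beta v''(0).$$

The ratio of sums tends to $\zeta(4)/\zeta(2)^2=2/5$ as $\omega\to0$. We can therefore fix $\omega$ and $\gamma_-<\gamma_0$ so that $\Lambda''(0)>0$ for all $\gamma\ge\gamma_-$.

Let $s_2>0$ solve $v(s_2)=v(0)$. Choose $\gamma_+>\gamma_0$ with $\ln(1+4\gamma_+w_1s_2)>\beta|v'(0)|s_2$. By convexity of $v$ and concavity of the logarithm, the origin is the only global maximum at $\gamma_+$, and it is nondegenerate. At $\gamma_-$ it is a nondegenerate local minimum. Throughout $[\gamma_-,\gamma_+]$ we have $\Lambda''>0$ on some fixed interval $[0,s_3]$.

For large $g$, all the masses $m=g^2/\gamma$ in this range have small $\mu$. The three properties then persist, with $R\le R_{\rm AP}$ controlling large $s$. As $m$ increases through the range, the maximum leaves the origin but never lies in $0<s<s_3$. ∎

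## IV. CONCLUSIONS

The change of geometry found in Ref. [4] occurs in every hat. The centered and off-center regimes are separated by one smooth, strictly decreasing curve $m_c(T)$, and the transition has exponent $1/2$. In the quartic model of interstitial oxygen, the ordinary isotope crosses this curve on heating, below 47 K. Reentrance is also excluded for the joint density of anharmonic clusters of any size.

In a harmonic crystal with weak retardation the transition keeps its form, and the potential (12) is one order more accurate than the AP. With strong retardation the AP can give even the wrong order for the transition.

These theorems concern the models (2) and (3). The interatomic potential of Ref. [4] is not exactly of either form, because its host force constants depend on the oxygen position. We have not evaluated $\epsilon_0$, and we do not claim that silicon lies within the range of Theorem 3. It remains open whether the transition is unique in a strongly retarded host when only the impurity mass is varied.
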